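\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{hipos}[teor]{Hypotheses}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pu}{{\cdot}}
\newcommand{\WW}{W^{1,\infty}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[Exponential stability and state-dependent delay]
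{Exponential stability for state-dependent delay equations with Lipschitz data or arbitrary time dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maroto, N\'u\~nez and Obaya characterized the exponential stability of compact invariant sets of nonautonomous equations with state-dependent delay by the sign of the upper Lyapunov exponent. Their theorem is extended, and the limits of its validity are determined. The vector field and the delay need only be locally Lipschitz, and $C^1$ outside a closed set which is null for the invariant measures. The estimate in the supremum norm holds for every solution with a nearby continuous initial datum. The limiting rate of decay is inherited from the variational equation under a Dini condition, which is optimal. For arbitrary time dependence the characterization is false: a scalar equation with bounded continuous forcing has an unstable solution whose variational equation is uniformly exponentially stable. The solutions at which it holds for every equation are exactly those whose derivative is uniformly continuous in a mean sense. For threshold delays it holds with any bounded forcing.
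\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Differential equations with state-dependent delay (SDDEs) occur in control problems, population models and neural networks: see the survey of Hartung {\em et al.}~\cite{hkww}. Their right-hand side is in general not Lipschitz on the space of continuous functions, and a continuous initial datum may have several solutions (see Rezounenko~\cite{rezo}). Stability by linearization therefore requires a specific theory. For equilibria we refer to Cooke and Huang~\cite{cohu}, Gy\H{o}ri and Hartung~\cite{gyha} and Stumpf~\cite{stum}, and for periodic solutions to Hartung~\cite{hart} and Mallet-Paret and Nussbaum~\cite{mpnu}. Compact invariant sets of nonautonomous families are treated by Maroto, N\'u\~nez and Obaya~\cite{mno}. Their theorem, applied to neural networks by Elia {\em et al.}~\cite{emno}, is the most general one that we know for nonconstant solutions.

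The purpose of this paper is to find out which hypotheses of that theorem are needed, and which rates of decay it can provide.

Let $(t,\w)\mapsto\w\pu t$ be a continuous flow on a compact metric space $\W$, let $C:=C([-r,0],\R^n)$, and let $\WW\subset C$ be the space of Lipschitz functions. The family studied in \cite{mno} is
\begin{equation}\label{1.eq}
 \dot y(t)=F(\w\pu t,y(t),y(t-\tau(\w\pu t,y_t)))\,,\qquad t\ge0\,,\quad\w\in\W\,,
\end{equation}
where $F\colon\W\times\R^n\times\R^n\to\R^n$ and $\tau\colon\W\times C\to[0,r]$ are continuous and have continuous derivatives with respect to the state. Let $\mK\subset\W\times\WW$ be a positively invariant compact set which projects onto $\W$ and whose points have backward extensions in $\mK$, and let $\lambda_\mK$ be the upper Lyapunov exponent of the variational equations along $\mK$. Theorem~4.2 of \cite{mno} assumes that $\tau$ and $D_2\tau$ are Lipschitz on bounded sets. It states that $\lambda_\mK<0$ is equivalent to exponential stability in $\WW$, and also to an exponential estimate in the norm of $C$ for Lipschitz initial data. Theorem~5.2 of \cite{mno} assumes the Lipschitz condition only on compact sets, but then the constants of the estimate in $C$ depend on the $\WW$-norm of the perturbed datum. Both theorems provide any rate smaller than $-\lambda_\mK$.

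For ordinary differential equations, neither a compact base nor any regularity in $t$ is needed. If the vector field is differentiable in the state uniformly along a solution, with bounded derivative, then the solution is uniformly exponentially stable if and only if its variational equation has negative upper Bohl exponent (see Dalecki\u{\i} and Kre\u{\i}n~\cite{dakr}). One would like to have the same statement for SDDEs. We show that it is false, and we find the condition on the solution which makes it true.

The contents are arranged as follows. Section~\ref{sec2} fixes the terminology. In Section~\ref{sec3} we prove a comparison theorem for a nonlinear and a linear family which are tangent only in the mean, and we isolate the term of the remainder of an SDDE which is not controlled by the smoothness of $F$ and $\tau$ in the state.

In Section~\ref{sec4} we prove Theorem~\ref{4.teo}, which contains both theorems of \cite{mno}. No Lipschitz condition on $D_2\tau$ is assumed. In fact $F$ and $\tau$ may fail to be differentiable on a closed set which is null for the invariant measures on $\mK$, and neither backward extensions nor a full projection are required. The estimate in $C$ holds, with fixed constants, for all the solutions with nearby continuous initial data. It also suffices to check the stability of almost every solution in $\mK$, with constants depending on the solution. Theorem~\ref{4.dini} deals with the limiting rate $-\lambda_\mK$. It passes from the linear to the nonlinear equation under a Dini condition, and under no weaker modulus of continuity.

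Section~\ref{sec5} is devoted to a solution $\bar y$ of a single equation which is merely measurable in $t$. Theorems~\ref{5.suf} and~\ref{5.nec} show that the characterization holds for all the equations having a given bounded Lipschitz $C^1$ function $\bar y$ as a solution {\em if and only if}
\[
 \lim_{\delta\to0^+}\,\lim_{T\to\infty}\,\sup_{p\ge0}\,\frac1T\int_p^{p+T}
 \max_{\substack{s,s'\in[t-r,t]\\|s-s'|\le\delta}}|\dot{\bar y}(s)-\dot{\bar y}(s')|\,dt=0\,.
\]
For equations with nonsingular delayed argument, the necessary and sufficient condition is the weaker one obtained from the $L^1$ modulus of continuity. It allows discontinuous periodic coefficients and switching. For autonomous equations with threshold delay, any bounded forcing can be added. This is not so for other delays: Proposition~\ref{5.ejemplo} provides $\kappa>0$ and a bounded continuous function $g$ such that
\begin{equation}\label{1.ejemplo}
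 \dot y(t)=y(t-1+y(t))-(1-\kappa)\,y(t)+g(t)
\end{equation}
has a bounded solution which is unstable in the sense of Lyapunov, although its variational equation is uniformly exponentially stable.

Several of the tools are known. The passage between the norms of $C$ and $\WW$ after time $r$ is taken from \cite{mno}, and our splitting of the remainder is a variant of those of \cite{hart,mno}. The robustness of exponential stability under perturbations which are small in the mean, or have small integrals, is classical for ordinary equations \cite{copp,dakr}. A Dini condition plays a similar role for the rate of instability in Gallay {\em et al.}~\cite{gatz}. The linear stability in \eqref{1.ejemplo} is an averaging effect of the kind studied by Hale and Verduyn Lunel~\cite{havl2} and Lehman {\em et al.}~\cite{lbvv}. We do not discuss whether a positive exponent implies instability.

\section{Preliminary notions}\label{sec2}
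The space $C$ carries the supremum norm, and $\n x_{\WW}:=\max(\n x_C,\n{\dot x}_{L^\infty})$. The last symbol is also used for Lipschitz functions on other compact intervals. We write $y_t(s):=y(t+s)$ for $s\in[-r,0]$, and $\Lin(X,Y)$ for the space of bounded linear maps from $X$ to $Y$.

Let $P$ be a nonempty set with a semiflow $(t,p)\mapsto p\pu t$. No topology is assumed. In Section~\ref{sec4}, $P$ will be the set $\mK$. In Section~\ref{sec5} it will be $\R^+:=[0,\infty)$, with $p\pu t=p+t$. The {\em upper mean} of a bounded function $\varphi\colon P\to\R^+$ which is measurable along the orbits is
\[
 \bM(\varphi):=\lim_{T\to\infty}\,\sup_{p\in P}\frac1T\int_0^T\varphi(p\pu t)\,dt\,.
\]
By subadditivity, the limit exists and equals the infimum over $T>0$. If $P=\R^+$ and $\bM(\varphi)>c$, then for each $T>0$ there are intervals $I$ of length $T$, arbitrarily far to the right, with $\int_I\varphi>c\,T$.

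We say that $G\colon P\times C\to\R^n$ is {\em calm} if $G(p,v)$ is continuous in $v$, $G(p\pu t,v)$ is measurable in $t$, and $|G(p,v)|\le M\n v_C$ for a constant $M\ge1$. The solutions of
\begin{equation}\label{2.eq}
 \dot z(t)=G(p\pu t,z_t)\,,\qquad t\ge0\,,
\end{equation}
are understood in the sense of Carath\'eodory. Each $v\in C$ is the initial datum of at least one solution, and each solution can be continued to $[-r,\infty)$: see Chapter~2 of \cite{havl}. Uniqueness is not assumed. With $c_t:=Me^{Mt}$, Gronwall's lemma gives, for $s,t\ge0$,
\begin{equation}\label{2.cotas}
 \n{z_{s+t}}_X\le c_t\n{z_s}_X\quad\text{for }X=C,\,\WW\,,\qquad
 \n{z_{s+r}}_{\WW}\le c_r\n{z_s}_C\,.
\end{equation}

\begin{defi}\label{2.adm}
Let $X$ be $C$ or $\WW$. A number $\beta>0$ is an {\em admissible rate for $G$ in $X$} if there are $k\ge1$ and a radius $\delta>0$ such that, for all $p\in P$, every solution of \eqref{2.eq} with $\n{z_0}_X\le\delta$ satisfies $\n{z_t}_X\le k\,e^{-\beta t}\n{z_0}_X$ for all $t\ge0$.
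\end{defi}

\begin{nota}\label{2.corte}
In our applications the bound $|G(p,v)|\le M\n v_C$ holds only on a ball of $C$ centered at $0$. We then compose $G$ with the radial retraction onto that ball, without changing the notation. The two equations have the same solutions until these leave the ball. They never do so if the estimate of Definition~\ref{2.adm} holds for one of the equations and $k\delta$ is small. Hence the admissible rates are not affected, and the corresponding maximal solutions of the original equation are defined on $[-r,\infty)$.
\end{nota}

If a calm map is linear in $v$, we write it as $L(p)v$, and we denote by $U(t,p)\in\Lin(C,C)$ its solution operator. Its {\em upper exponent} is
\[
 \lambda(L):=\lim_{t\to\infty}\frac1t\ln\sup_{p\in P}\n{U(t,p)}_{\Lin(C,C)}\in[-\infty,\infty)\,.
\]
Every $\beta\in(0,-\lambda(L))$ is admissible for $L$ in $C$, and no $\beta>-\lambda(L)$ is. By Halanay's inequality \cite{hala}, $\lambda(L)<0$ if $L(p)v=-\kappa\,v(0)+N(p)v$ with $\sup_p\n{N(p)}_{\Lin(C,\R^n)}<\kappa$.

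We will use the semi-uniform ergodic theorem of Schreiber~\cite{schr} and Sturman and Stark~\cite{stst}, in the form given by Morris in Theorem~A.3 of \cite{morr}. The statement below combines it with Kingman's theorem. All invariant measures are Borel probability measures.

\begin{teor}\label{2.morris}
Let $S$ be a continuous map of a compact metric space $Y$ into itself, and let $a_m\colon Y\to[-\infty,\infty)$ be upper semicontinuous functions with $a_{m+l}\le a_m+a_l\circ S^m$. Then there is an ergodic $S$-invariant measure $\nu$ such that $\lim_m a_m(p)/m=\lim_m(\max_Ya_m)/m$ for $\nu$-almost every $p$.
\end{teor}

\section{Linearization of FDEs with state-dependent delay}\label{sec3}
Let $G$ and $L$ be calm with the same constant $M$, and let $L$ be linear. For $\delta>0$ and $p\in P$ we define
\[
 \eta_\delta(p):=\sup\frac1{\n z_{\WW}}\left|\int_0^\theta\big(G(p\pu t,z_t)-L(p\pu t)z_t\big)\,dt\right|\le2Mr\,.
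\]
The supremum is taken over $\theta\in[0,r]$ and over the Lipschitz functions $z\colon[-r,r]\to\R^n$ with $0<\n z_{\WW}\le\delta$. Note that $\eta_\delta$ is nondecreasing in $\delta$.

\begin{defi}
The map $G$ is {\em tangent in the mean} to $L$ if
\[
 E(\delta):=\lim_{l\to\infty}\,\sup_{p\in P}\frac1l\sum_{j=0}^{l-1}\eta_\delta(p\pu(jr))
\]
tends to $0$ as $\delta\to0$.
\end{defi}

The limit in $l$ exists by subadditivity. If $|G(p,v)-L(p)v|\le\varphi(p)\n v_{\WW}$ for $p\in P$ and $\n v_{\WW}\le\delta$, with $\varphi$ bounded and measurable along the orbits, then
\begin{equation}\label{3.puntual}
 \eta_\delta(p)\le\int_0^r\varphi(p\pu t)\,dt\qquad\text{and}\qquad E(\delta)\le r\,\bM(\varphi)\,.
\end{equation}

\begin{teor}\label{3.teo}
Suppose that $G$ is tangent in the mean to $L$. Then,
\begin{itemize}
\item[\rm(i)] the admissible rates for $G$ are the same in $C$ and in $\WW$, and one radius serves for all of them.
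\item[\rm(ii)] Every $\beta\in(0,-\lambda(L))$ is admissible for $G$, and no $\beta>-\lambda(L)$ is. In particular, $G$ has an admissible rate if and only if $\lambda(L)<0$.
\item[\rm(iii)] If $\eta^*(\delta):=\sup_p\eta_\delta(p)$ satisfies $\int_0^1\eta^*(\delta)\,\delta^{-1}d\delta<\infty$, then $G$ and $L$ have the same admissible rates.
\end{itemize}
\end{teor}

The proof is based on a comparison over bounded intervals of time.

\begin{lema}\label{3.comp}
Let $T=mr$ for an integer $m\ge1$, and let $z$ solve \eqref{2.eq} with $z_0=v\in\WW$ and $c_T\n v_{\WW}\le\delta$. Then
\[
 \n{z_t-U(t,p)v}_C\le c_T^2\,\n v_{\WW}\sum_{j=0}^{m-1}\eta_\delta(p\pu(jr))\qquad\text{for }t\in[0,T]\,.
\]
In particular, suppose that $\lim_{\delta\to0}\eta_\delta(p\pu(jr))=0$ for all $j\ge0$. If $v\in\WW$ and $z^h$ solves \eqref{2.eq} with $z_0^h=hv$, then $z^h_t/h\to U(t,p)v$ in $C$ as $h\to0$, for each $t\ge0$.
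\end{lema}
\begin{proof}
The difference $d$ between $z$ and the solution of the linear equation vanishes on $[-r,0]$ and satisfies
\[
 d(t)=\int_0^tL(p\pu s)d_s\,ds+\int_0^t\big(G(p\pu s,z_s)-L(p\pu s)z_s\big)\,ds\,.
\]
By \eqref{2.cotas}, the Lipschitz norm of $z$ on $[-r,T]$ is at most $c_T\n v_{\WW}$. Splitting the last integral at the multiples of $r$, we bound it by $c_T\n v_{\WW}\sum_{j<m}\eta_\delta(p\pu(jr))$. Gronwall's lemma proves the inequality, and the last assertion follows by applying it to $hv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3.teo}]
(i) Let $\beta$ be admissible in one of the two spaces. We apply the last inequality of \eqref{2.cotas} on $[0,r]$ if this space is $\WW$, and on $[t-r,t]$ if it is $C$. In both cases,
\[
 \n{z_t}_{\WW}\le c_rk\,e^{-\beta(t-r)}\n{z_0}_C
\]
for $t\ge r$ and small $\n{z_0}_C$. This, and \eqref{2.cotas} for $t\le r$, show that $\beta$ is admissible in both spaces. Now let $(\beta_0,k_0,\delta_0)$ and $(\beta,k,\delta)$ satisfy Definition~\ref{2.adm} in $X$. The solutions with $\n{z_0}_X\le\delta_0$ have $\n{z_{t_0}}_X\le\delta$ for a fixed time $t_0$. So the radius $\delta_0$ also serves for $\beta$, with constant $k\,c_{t_0}e^{\beta t_0}$.

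(ii) It suffices to prove the following symmetric assertion: if $\alpha$ is admissible in $C$ for one of the maps $G$, $L$, with constant $k$ and radius $\delta'$, then each $\beta\in(0,\alpha)$ is admissible for the other one. We fix $\gamma\in(\beta,\alpha)$. Then we choose successively $T=mr$, $\theta>0$, $\ep>0$ and $\delta\in(0,\delta']$ with
\begin{gather*}
 2c_rk\,e^{-\alpha(T-r)}\le e^{-\gamma T},\qquad 2c_rc_T^2\,\theta\le e^{-\gamma T},\\
 (c_Te^{\gamma T})^\ep\le e^{(\gamma-\beta)T},\qquad E(\delta)<\ep\theta/m\,.
\end{gather*}
Let us call $p$ {\em good} if $\sum_{j<m}\eta_\delta(p\pu(jr))\le\theta$. Let $\zeta$ solve the equation of the second map at a good point $p$, with $c_T\n{\zeta_0}_{\WW}\le\delta$. Lemma~\ref{3.comp} compares $\zeta$ with a solution of the equation of the first map with the same initial datum, and gives
\begin{equation}\label{3.bloque}
\begin{split}
 \n{\zeta_T}_{\WW}\le c_r\n{\zeta_{T-r}}_C&\le c_r\big(k\,e^{-\alpha(T-r)}+c_T^2\,\theta\big)\n{\zeta_0}_{\WW}\\
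 &\le e^{-\gamma T}\n{\zeta_0}_{\WW}\,.
\end{split}
\end{equation}
At any other point we still have $\n{\zeta_T}_{\WW}\le c_T\n{\zeta_0}_{\WW}$.

By the choice of $\delta$, there is $b\ge0$ with $\sum_{j<l}\eta_\delta(p\pu(jr))\le\theta(\ep l/m+b)$ for all $l$ and $p$. Hence the number $n_N$ of indices $i\in\{0,\ldots,N-1\}$ for which $p\pu(iT)$ is not good is at most $\ep N+b$. Let $k':=(c_Te^{\gamma T})^b$, let $p$ be arbitrary, and assume that $k'c_T\n{\zeta_0}_{\WW}\le\delta$. By induction on $N$,
\[
 \n{\zeta_{NT}}_{\WW}\le e^{-\gamma NT}(c_Te^{\gamma T})^{n_N}\n{\zeta_0}_{\WW}\le k'e^{-\beta NT}\n{\zeta_0}_{\WW}\,.
\]
Here the last bound provides the smallness needed to use \eqref{3.bloque} in the next step. The intermediate times are covered by \eqref{2.cotas}. So $\beta$ is admissible in $\WW$, and also in $C$ by the argument of (i), which is valid for any calm map.

(iii) The condition implies that $\eta^*(\delta)\to0$. If $\beta$ is admissible for $G$, the last assertion of Lemma~\ref{3.comp} gives $\n{U(t,p)v}_C\le k\,e^{-\beta t}\n v_C$ for $v\in\WW$, and by density for $v\in C$.

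Conversely, assume that $\n{U(t,p)}_{\Lin(C,C)}\le k_0e^{-\beta t}$ for all $t$ and $p$. By (ii), $\beta/2$ is admissible for $G$. Let $z$ solve \eqref{2.eq} with $\n{z_0}_C$ small, and put $v_j:=z_{jr}$. Then $c_r\n{v_j}_{\WW}\le c_r^2\n{v_{j-1}}_C\le e^{-\beta jr/2}$ for $j\ge1$. The numbers $\ep_j:=\eta^*(e^{-\beta jr/2})$ have finite sum, and Lemma~\ref{3.comp} yields
\[
 \n{v_{j+1}-U(r,p\pu(jr))v_j}_C\le c_r^3\,\ep_j\n{v_{j-1}}_C\qquad\text{for }j\ge1\,.
\]
By the discrete variation of constants formula, $a_N:=e^{\beta Nr}\n{v_N}_C$ satisfies
\[
 a_N\le k_0a_1+k_0c_r^3e^{2\beta r}\sum_{j=1}^{N-1}\ep_ja_{j-1}\qquad\text{for }N\ge1\,.
\]
Since $a_1\le c_re^{\beta r}a_0$, the discrete Gronwall lemma bounds $a_N$ by a fixed multiple of $a_0$. Together with \eqref{2.cotas}, this shows that $\beta$ is admissible for $G$.
\end{proof}

We now describe the maps $G$ and $L$ of an SDDE at a fixed time, which is omitted from the notation. Let $F\colon\R^n\times\R^n\to\R^n$, $\tau\colon C\to[0,r]$ and $\bar x\in\WW$ be given, and put $\bar\tau:=\tau(\bar x)$ and $\bar q:=(\bar x(0),\bar x(-\bar\tau))$. For matrices $A$ and $B$, a functional $\ell\in\Lin(C,\R)$ and a vector $\xi\in\R^n$, we define
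\begin{equation}\label{3.GL}
\begin{split}
 G(v)&:=F\big((\bar x+v)(0),(\bar x+v)(-\tau(\bar x+v))\big)-F(\bar q)\,,\\
 Lv&:=A\,v(0)+B\big(v(-\bar\tau)-\xi\,\ell v\big)\,.
\end{split}
\end{equation}
The {\em variational equation} corresponds to $(A,B)=DF(\bar q)$, $\ell=D\tau(\bar x)$ and $\xi=\dot{\bar x}(-\bar\tau)$. For $q=(q_1,q_2)$ and $v\in C$ we write
\[
 R^F(q):=F(\bar q+q)-F(\bar q)-Aq_1-Bq_2\,,\qquad R^\tau(v):=\tau(\bar x+v)-\bar\tau-\ell v\,.
\]

\begin{lema}\label{3.resto}
Let $\rho\ge1$ bound $\n{\dot{\bar x}}_{L^\infty}$ and the norms of $A$, $B$, $\ell$ and $\xi$. Suppose that
\begin{equation}\label{3.lip}
 |F(\bar q+q)-F(\bar q)|\le\rho\,|q|\quad\text{and}\quad|\tau(\bar x+v)-\bar\tau|\le\rho\,\n v_C
\end{equation}
for $|q|\le\delta_0$ and $\n v_C\le\delta_0$. Let $\n v_C\le\delta_0/(3\rho^2)$ and $h:=\bar\tau-\tau(\bar x+v)$. Then $|G(v)|$ and $|Lv|$ are at most $3\rho^3\n v_C$. If $v\in\WW$, then
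\begin{equation}\label{3.desc}
 G(v)-Lv=B\big(\bar x(h-\bar\tau)-\bar x(-\bar\tau)-\xi h\big)+R_0(v)\,,
\end{equation}
where $|R_0(v)|\le|R^F(q)|+\rho^2|R^\tau(v)|+\rho^2\n v_{\WW}^2$ for some $q$ with $|q|\le3\rho^2\n v_C$.
\end{lema}
\begin{proof}
We have $|h|\le\rho\n v_C$, and $G(v)=F(\bar q+q)-F(\bar q)$ for
\[
 q:=\big(v(0),\,v(h-\bar\tau)+\bar x(h-\bar\tau)-\bar x(-\bar\tau)\big)\,.
\]
The bounds for $q$, $G(v)$ and $Lv$ follow. Since $h+\ell v=-R^\tau(v)$, equality \eqref{3.desc} holds with
\[
 R_0(v)=R^F(q)-B\xi\,R^\tau(v)+B\big(v(h-\bar\tau)-v(-\bar\tau)\big)\,.
\]
The last term is bounded by $\rho\,|h|\,\n v_{\WW}$.
\end{proof}

The smoothness of $F$ and $\tau$ controls $R_0$. The other term of \eqref{3.desc} depends on the regularity of the reference solution, and hence on the way in which the equation depends on time.

\section{Exponential stability of positively invariant compact sets}\label{sec4}
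We return to the family \eqref{1.eq}, under the following condition.
\begin{itemize}
\item[H1] The maps $F$ and $\tau$ are continuous, and each point of their domains has a neighborhood on which they are Lipschitz in the state, uniformly in $\w$.
\end{itemize}
Then every $x\in C$ is the initial datum of some solution. If $x\in\WW$, the maximal solution is unique, by the bound for $G$ in Lemma~\ref{3.resto} and Gronwall's lemma. We denote its segment at time $t$ by $u(t,\w,x)$, and put $\Pi(t,\w,x):=(\w\pu t,u(t,\w,x))$.

Let $\mK\subset\W\times\WW$ be nonempty, bounded, positively $\Pi$-invariant, and compact for the topology of $\W\times C$, which is the one we use on it. The solutions starting in $\mK$ are uniformly Lipschitz. So the Arzel\`a--Ascoli theorem and uniqueness show that $p\pu t:=\Pi(t,p)$ is a continuous semiflow on $\mK$.

\begin{hipos}\label{4.hipos}
Condition H1 holds and $\mK$ is as just described. There is a closed set $\mZ\subset\mK$, null for every $\Pi$-invariant measure on $\mK$, such that for each $(\w,\bar x)\in\mK\setminus\mZ$:
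\begin{itemize}
\item[-] $D_2F$ and $D_3F$ exist and are continuous near $(\w,\bar x(0),\bar x(-\tau(\w,\bar x)))$;
\item[-] $D_2\tau$ exists and is continuous near $(\w,\bar x)$ in $\W\times C$.
\end{itemize}
\end{hipos}

The hypotheses of Theorems~4.2 and~5.2 of \cite{mno} imply these, with $\mZ$ empty. By Fubini's theorem, $\mZ$ is null if each semiorbit meets it at a set of times of measure zero. Thus piecewise linear activation functions and truncated delays are allowed, provided that the solutions in $\mK$ cross their corners transversally.

The set $\mK_r:=\Pi(r,\mK)$ is compact and positively invariant. It agrees with $\mK$ if backward extensions exist. For $(\w,\bar x)=p'\pu r$ and $s\in[-r,0]$, the derivative $\dot{\bar x}(s)$ is the value of the right-hand side of \eqref{1.eq} at $p'\pu(r+s)$. Therefore the derivatives $\dot{\bar x}$ of the elements of $\mK_r$ are equicontinuous, and convergence in $\mK_r$ implies their uniform convergence.

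For $p=(\w,\bar x)\in\mK$, we define $G(p,\cdot)$ by \eqref{3.GL} from $F(\w,\cdot)$, $\tau(\w,\cdot)$ and $\bar x$. If $p\in\mK_r\setminus\mZ$, we let $L(p)$ be the operator of the variational equation. At the remaining points of $\mK$ we put $L(p):=0$. The map $L\colon\mK_r\to\Lin(\WW,\R^n)$ is continuous at the points of $\mK_r\setminus\mZ$. By compactness, the assumptions of Lemma~\ref{3.resto} hold with $\rho$ and $\delta_0$ independent of $p$. So $G$ and $L$ are calm (see Remark~\ref{2.corte}), and we define
\[
 \lambda_\mK:=\lambda(L)\,.
\]
Lemma~\ref{4.lem2} will show that $\lambda_\mK=\max_{p\in\mK}\limsup_{t\to\infty}t^{-1}\ln\n{U(t,p)}_{\Lin(C,C)}$. Hence, in the setting of \cite{mno}, this is the upper Lyapunov exponent used there.

\begin{teor}\label{4.teo}
Under Hypotheses~\ref{4.hipos}, the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\lambda_\mK<0$.
\item[(2)] There are $\beta>0$, $k_1\ge1$ and $\delta_1>0$ with the following property. If $(\w,\bar x)\in\mK$, $x\in C$ and $\n{x-\bar x}_C\le\delta_1$, then every maximal solution $y$ of \eqref{1.eq} with $y_0=x$ is defined on $[-r,\infty)$, and
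\[
 \n{y_t-u(t,\w,\bar x)}_C\le k_1e^{-\beta t}\n{x-\bar x}_C\qquad\text{for }t\ge0\,.
\]
\item[(3)] There are $\beta>0$, $k_2\ge1$ and $\delta_2>0$ with the following property. If $(\w,\bar x)\in\mK$, $x\in\WW$ and $\n{x-\bar x}_{\WW}\le\delta_2$, then $u(t,\w,x)$ is defined for all $t\ge0$, and
\[
 \n{u(t,\w,x)-u(t,\w,\bar x)}_{\WW}\le k_2e^{-\beta t}\n{x-\bar x}_{\WW}\,.
\]
\item[(4)] There is a Borel set $\mY\subseteq\mK$, of full measure for every invariant measure, such that each $(\w,\bar x)\in\mY$ has the property in {\rm(3)} with $\beta$, $k_2$ and $\delta_2$ depending on $(\w,\bar x)$.
\end{itemize}
If they hold, every $\beta\in(0,-\lambda_\mK)$ is valid in {\rm(2)} and {\rm(3)}, with $\delta_1$ and $\delta_2$ independent of $\beta$, and no $\beta>-\lambda_\mK$ is valid.
\end{teor}

Two lemmas are needed. We call $p\in\mK_r$ {\em regular} if $p\pu t\notin\mZ$ for almost every $t\ge0$. All the points of its semiorbit are then regular.

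\begin{lema}\label{4.lem1}
Under Hypotheses~\ref{4.hipos}, $G$ is tangent in the mean to $L$. In addition, $\lim_{\delta\to0}\eta_\delta(p)=0$ for every regular point $p$.
\end{lema}
\begin{proof}
Fix $\ep>0$. Let $\mZ_\ep:=\{p\in\mK\,|\,\dist(p,\mZ)\le\ep\}$, which is empty if $\mZ$ is, and consider the compact set $Q:=\{p\in\mK_r\,|\,\dist(p,\mZ)\ge\ep\}$. Since $D_2\tau$ is continuous on a neighborhood of $Q$, we have $D_2\tau(\w,\bar x+v)\to D_2\tau(\w,\bar x)$ as $\n v_C\to0$, uniformly for $(\w,\bar x)\in Q$. Hence $R^\tau(v)=o(\n v_C)$ uniformly on $Q$. In the same way, $R^F(q)=o(|q|)$. The first term on the right of \eqref{3.desc} is $o(|h|)$ uniformly on $Q$, by the equicontinuity of the functions $\dot{\bar x}$. Consequently, for small $\delta$, \eqref{3.puntual} holds with
\[
 \varphi=\ep+2M\big(1_{\mZ_\ep}+1_{\mK\setminus\mK_r}\big)\,.
\]
The assertion on regular points follows by dominated convergence as $\ep\to0$.

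Since $\bM(1_{\mK\setminus\mK_r})=0$, it remains to see that $\bM(1_{\mZ_\ep})\to0$. Otherwise there are $c>0$ and points $p_j$ with $\int_0^j1_{\mZ_{1/j}}(p_j\pu t)\,dt\ge cj$. Consider the probability measures equidistributed on the arcs $\{p_j\pu t\,|\,0\le t\le j\}$. A weak$^*$ limit $\mu$ of a subsequence is invariant. It satisfies $\mu(\mZ_\ep)\ge c$ for each $\ep$, because $\mZ_\ep$ is closed. Then $\mu(\mZ)\ge c$, a contradiction.
\end{proof}

\begin{lema}\label{4.lem2}
Under Hypotheses~\ref{4.hipos}, let $\mY\subseteq\mK$ be a Borel set of full measure for every invariant measure. Then $\mY$ contains a regular point $p_0$ with
\[
 \limsup_{t\to\infty}\frac1t\ln\n{U(t,p_0)}_{\Lin(\WW,C)}=\lambda_\mK\,.
\]
\end{lema}
\begin{proof}
For $p,p'\in\mK_r$, Gronwall's lemma and \eqref{2.cotas} give
\[
 \n{U(t,p')-U(t,p)}_{\Lin(\WW,C)}\le c_t^2\int_0^t\n{L(p'\pu s)-L(p\pu s)}_{\Lin(\WW,\R^n)}\,ds\,.
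\]
If $p$ is regular, the integral tends to $0$ as $p'\to p$, by dominated convergence.

Let $a_m$ be the least upper semicontinuous majorant on $\mK_r$ of the function $p\mapsto\ln\n{U(mr,p)}_{\Lin(C,C)}$. Since $S(p):=p\pu r$ is continuous, $a_{m+l}\le a_m+a_l\circ S^m$. Also $(\max a_m)/m\to r\lambda_\mK$, because every semiorbit of $\mK$ is in $\mK_r$ after time $r$. We write $U(mr,p')=U(mr-r,p'\pu r)\,U(r,p')$, and use \eqref{2.cotas} and the continuity just proved. For regular $p$ this gives
\begin{equation}\label{4.am}
 a_m(p)\le\ln\big(c_r\n{U(mr-r,p\pu r)}_{\Lin(\WW,C)}\big)\,.
\end{equation}

Let $\nu$ be provided by Theorem~\ref{2.morris}. The measure $\mu:=r^{-1}\int_{jr}^{(j+1)r}\Pi(t,\cdot)_*\nu\,dt$ does not depend on $j\ge0$, and is $\Pi$-invariant. So $\mu(\mY\setminus\mZ)=1$. By Fubini's theorem, there is a regular point $p$ with $a_m(p)/m\to r\lambda_\mK$ and with $p_0:=p\pu s\in\mY$ for some $s\ge r$. By \eqref{4.am} and \eqref{2.cotas},
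\[
 a_m(p)\le\ln\big(c_rc_{s-r}\n{U(mr-s,p_0)}_{\Lin(\WW,C)}\big)
\]
for large $m$. Hence the upper limit in the statement is at least $\lambda_\mK$. The converse inequality holds by the definition of $\lambda_\mK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{4.teo}]
The difference between a solution of \eqref{1.eq} and the solution starting at $p=(\w,\bar x)$ solves \eqref{2.eq}. By Remark~\ref{2.corte}, (2) and (3) say that $\beta$ is admissible for $G$ in $C$ and in $\WW$, respectively. Lemma~\ref{4.lem1} and Theorem~\ref{3.teo} prove the equivalence of (1), (2) and (3), as well as the assertions on $\beta$. Clearly (3) implies (4).

Assume (4), and take $p_0\in\mY$ from Lemma~\ref{4.lem2}. Lemma~\ref{4.lem1} allows us to apply the last assertion of Lemma~\ref{3.comp} at $p_0$. It gives $\n{U(t,p_0)v}_C\le k_2e^{-\beta t}\n v_{\WW}$, with the constants corresponding to $p_0$. Hence $\lambda_\mK\le-\beta<0$.
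\end{proof}

Only the rate $\beta=-\lambda_\mK$ is left undecided. Let $\varpi\colon\R^+\to\R^+$ be continuous, concave and increasing, with $\varpi(0)=0$. We say that the problem is {\em $\varpi$-regular} if Hypotheses~\ref{4.hipos} hold with $\mZ$ empty, and a fixed multiple of $\varpi$ is a modulus of continuity for
\begin{itemize}
\item[-] $D_2F$, $D_3F$ and $D_2\tau$ with respect to the state, near the points which appear in Hypotheses~\ref{4.hipos};
\item[-] the functions $\dot{\bar x}$ with $(\w,\bar x)\in\mK_r$.
\end{itemize}

\begin{teor}\label{4.dini}
\begin{itemize}
\item[\rm(i)] Suppose that $\int_0^1\varpi(s)\,s^{-1}ds<\infty$, that the problem is $\varpi$-regular, and that $-\infty<\lambda_\mK<0$. Then $\beta=-\lambda_\mK$ is valid in Theorem~\ref{4.teo} if and only if
\begin{equation}\label{4.lin}
 \sup_{t\ge0,\;p\in\mK}e^{-\lambda_\mK t}\,\n{U(t,p)}_{\Lin(C,C)}<\infty\,.
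\end{equation}
\item[\rm(ii)] If $\int_0^1\varpi(s)\,s^{-1}ds=\infty$, there is a $\varpi$-regular scalar periodic problem with $-\infty<\lambda_\mK<0$ for which \eqref{4.lin} holds and $\beta=-\lambda_\mK$ is not valid. In it, $F$ is affine and $\tau$ is smooth in the state, with bounded derivatives.
\end{itemize}
\end{teor}
\begin{proof}
(i) By \eqref{2.cotas}, the admissible rates are the same over $\mK$ and over $\mK_r$. On $\mK_r$, Lemma~\ref{3.resto} gives $\eta^*(\delta)\le c\,(\varpi(c\delta)+\delta)$ for a constant $c$ and small $\delta$. So Theorem~\ref{3.teo}(iii) applies.

(ii) Take $r=1$ and $\W=\R/\Z$. Multiply $\int_0^t\varpi(|s|)\,ds$ by a smooth function supported in $(-1/2,1/2)$ and equal to $1$ near $0$, and let $\bar y$ be the $1$-periodic extension of the product. By the concavity of $\varpi$, a multiple of it is a modulus of continuity for $\dot{\bar y}$. We choose three smooth functions:
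\begin{itemize}
\item[-] a $1$-periodic function $\bar\tau$ with values in $[1/4,3/4]$ and $\bar\tau(t)=t$ on $[1/3,2/3]$;
\item[-] a $1$-periodic function $b\ge0$, supported in $[1/3,2/3]+\Z$, such that $b_0:=\int_0^1e^tb(t)\,dt$ equals $1$;
\item[-] a compactly supported function $\psi$ with $|\psi|\le1/4$ and $\psi(h)=h$ near $0$.
\end{itemize}
We define
\[
 F(t,y_1,y_2):=\dot{\bar y}(t)-y_1+\bar y(t)+b(t)\,y_2\,,\qquad\tau(t,x):=\bar\tau(t)-\psi(x(0)-\bar y(t))\,.
\]
Since $\bar y$ and $\dot{\bar y}$ vanish on $\Z$, the function $\bar y$ is a solution, and its variational equation is $\dot w(t)=-w(t)+b(t)\,w(j)$ on each interval $[j,j+1]$. Thus $w(j+1)=(2/e)\,w(j)$. If $\mK$ is the orbit of $\bar y$, then $\lambda_\mK=\ln(2/e)<0$ and \eqref{4.lin} holds.

Let $y$ be the solution with $y_0=\bar y_0+\ep$ for a small $\ep>0$, and put $z:=y-\bar y$. Theorem~\ref{4.teo} gives $|z(t)|\le k_1\ep\,e^{-\beta t}$ for some $\beta>0$. Hence
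\[
 \dot z(t)=-z(t)+b(t)\big(z(j+z(t))+\bar y(z(t))\big)\qquad\text{for }t\in[j,j+1]\,.
\]
It follows that $z$ remains positive and that $\dot z\ge-z$. Also $\bar y(h)\ge(h/2)\,\varpi(h/2)$ for small $h>0$. So, for $t\in[j,j+1]$,
\[
 z(j+z(t))\ge(1-k_1\ep\,e^{-\beta j})\,z(j)\,,\qquad\bar y(z(t))\ge\frac{z(j)}{2e}\,\varpi(\ep\,e^{-j-2})\,.
\]
Integrating the equation, we get
\[
 z(j+1)\ge\frac2e\,z(j)\left(1+\frac{\varpi(\ep\,e^{-j-2})}{4e}-\frac{k_1\ep\,e^{-\beta j}}2\right).
\]
Since $\sum_j\varpi(\ep\,e^{-j-2})=\infty$, we conclude that $e^{-\lambda_\mK j}z(j)\to\infty$.
\end{proof}

The example satisfies all the hypotheses of \cite{mno}. The loss of the rate is caused only by the low regularity in time.

\section{Weakening the hypotheses on the time dependence}\label{sec5}
We now dispense with the compact base, and consider a single equation
\begin{equation}\label{5.eq}
 \dot y(t)=f(t,y(t),y(t-\tau(t,y_t)))\,,\qquad t\ge0\,.
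\end{equation}
The {\em delayed argument} of a solution $\bar y$ is $\sigma(t):=t-\tau(t,\bar y_t)$.

\begin{hipos}\label{5.hipos}
The maps $f\colon\R^+\times\R^n\times\R^n\to\R^n$ and $\tau\colon\R^+\times C\to[0,r]$ are measurable in $t$ and continuous in the state, and $\bar y\colon[-r,\infty)\to\R^n$ is a Lipschitz solution of \eqref{5.eq}. The maps $f(t,\cdot)$ and $\tau(t,\cdot)$ are Fr\'echet differentiable at $(\bar y(t),\bar y(\sigma(t)))$ and at $\bar y_t$, uniformly in $t$. Their derivatives $(A(t),B(t))$ and $\ell(t)$ are bounded.
\end{hipos}

We set $\dot{\bar y}:=0$ where this derivative does not exist. Formulas \eqref{3.GL}, with $\bar x=\bar y_t$ and $\xi=\dot{\bar y}(\sigma(t))$, define calm maps $G$ and $L$ over $P=\R^+$. The number $\lambda(L)$ is the upper Bohl exponent of the variational equation. The solution $\bar y$ is {\em uniformly exponentially stable} if $G$ has an admissible rate.

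Let $\osc_\delta(t):=\sup\{|\dot{\bar y}(s)-\dot{\bar y}(s')|\,|\;s,s'\in[t-r,t],\,|s-s'|\le\delta\}$. We consider two forms of uniform continuity of $\dot{\bar y}$ in the mean, the first one for $\bar y$ of class $C^1$:
\begin{itemize}
\item[U$_\infty$] $\;\lim_{\delta\to0^+}\bM(\osc_\delta)=0$;
\item[U$_1$] $\;\lim_{a\to0^+}\bM\big(|\dot{\bar y}(\cdot+a)-\dot{\bar y}|\big)=0$.
\end{itemize}
Both hold if $\dot{\bar y}$ is uniformly continuous, as it is for the solutions considered in \cite{mno}. We say that $\sigma$ is {\em nonsingular} if for each $\ep>0$ there is $\theta>0$ such that $\meas\sigma^{-1}(N)\le\ep$ for every Borel set $N$ with $\meas N\le\theta$. This is the case if $\sigma(t)-ct$ is nondecreasing for some $c>0$.

\begin{teor}\label{5.suf}
Suppose that Hypotheses~\ref{5.hipos} and one of the following conditions hold:
\begin{itemize}
\item[\rm(a)] $\bar y$ is $C^1$ and satisfies {\rm U$_\infty$};
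\item[\rm(b)] $\sigma$ is nonsingular and $\bar y$ satisfies {\rm U$_1$};
\item[\rm(c)] $\sigma$ is $C^1$ with $\inf\dot\sigma>0$, and $\dot\sigma$, $B$ and $\ell\colon\R^+\to\Lin(\WW,\R)$ are uniformly continuous.
\end{itemize}
Then $\bar y$ is uniformly exponentially stable, in $C$ or equivalently in $\WW$, if and only if $\lambda(L)<0$. In that case $-\lambda(L)$ is the supremum of the admissible rates.
\end{teor}

The conditions on $\bar y$ in (a) and (b) cannot be weakened.

\begin{teor}\label{5.nec}
Let $\bar y\colon[-r,\infty)\to\R^n$ be bounded and Lipschitz. Suppose that
\begin{itemize}
\item[\rm(i)] $\bar y$ is $C^1$ and does not satisfy {\rm U$_\infty$}, or
\item[\rm(ii)] $\bar y$ does not satisfy {\rm U$_1$}.
\end{itemize}
Then there is an equation \eqref{5.eq} satisfying Hypotheses~\ref{5.hipos} for which $\lambda(L)<0$ and $\bar y$ is not uniformly stable, either in $C$ or in $\WW$. The map $f$ is affine and $\tau$ is smooth in the state, with bounded derivatives, and both are continuous if $\bar y$ is $C^1$. In case {\rm(ii)}, $\sigma(t)=t-r/2$.
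\end{teor}

In the proofs we extend $\bar y$ as a constant to $(-\infty,-r]$, we let $\rho\ge1$ be a Lipschitz constant for it, and we write
\[
 \Delta(s,h):=\bar y(s+h)-\bar y(s)-\dot{\bar y}(s)\,h\,,\qquad\Gamma(s,h):=\Delta(s,h)/h\,.
\]
The function $\Delta$ is $2\rho$-Lipschitz in $h$, and $|\Gamma|\le2\rho$.

\begin{proof}[Proof of Theorem~\ref{5.suf}]
By Theorem~\ref{3.teo}, it suffices to prove that $G$ is tangent in the mean to $L$. We enlarge $\rho$ so that Lemma~\ref{3.resto} applies for all $t$. The term $R_0(v)$ is $o(\n v_{\WW})$ uniformly in $t$. So we only have to estimate the contribution of $B(t)\,\Delta(\sigma(t),h)$, where $|h|\le\rho\n v_C$.

(a) Both $\sigma(t)$ and $\sigma(t)+h$ belong to $[t-r,t]$. Hence $|\Delta(\sigma(t),h)|\le|h|\osc_{\rho\delta}(t)$ if $\n v_C\le\delta$, and \eqref{3.puntual} gives the conclusion.

(b) Let $d_\delta(s):=\sup_{0<|h|\le\delta}|\Gamma(s,h)|$. By \eqref{3.puntual}, we must prove that $\bM(d_\delta\circ\sigma)\to0$. For $a>0$, let $g_a(s):=|\Gamma(s,a)|\le a^{-1}\int_0^a|\dot{\bar y}(s+h)-\dot{\bar y}(s)|\,dh$. Fubini's theorem, and dominated convergence as $T\to\infty$ in the definition of $\bM$, give
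\[
 \bM(g_a)\le\frac1a\int_0^a\bM\big(|\dot{\bar y}(\cdot+h)-\dot{\bar y}|\big)\,dh\,.
\]
This tends to $0$ with $a$, by U$_1$. The function $\dot{\bar y}+\Gamma(\cdot,a)$ is $(2\rho/a)$-Lipschitz. Therefore, for $\delta\le1$,
\[
 d_\delta\le\frac{2\rho\delta}a+g_a+g_a^*\,,\qquad\text{where }\;g_a^*(s):=\sup_{0<|h|\le1}\frac1h\int_s^{s+h}g_a\,.
\]
The Hardy--Littlewood maximal inequality in $L^2$ gives $\int_I(g_a^*)^2\le c\int_{I+[-1,1]}g_a^2$ for every interval $I$, with an absolute constant $c$. So $\bM(g_a^*)^2\le2\rho c\,\bM(g_a)$. Letting first $\delta$ and then $a$ tend to $0$, we obtain $\bM(d_\delta)\to0$.

Now take $\ep$ and $\theta$ as in the definition of nonsingularity. For an interval $J\subset\R^+$ of length $1$, let $N:=\{s\in J+[-r,0]\,|\,d_\delta(s)>\ep\}$. Then $\meas(J\cap\sigma^{-1}(N))\le\ep+\theta^{-1}\meas N$, and hence
\[
 \int_Jd_\delta(\sigma(t))\,dt\le(1+2\rho)\,\ep+\frac{2\rho}{\ep\theta}\int_{J+[-r,0]}d_\delta\,.
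\]
Adding over consecutive intervals, we get $\limsup_{\delta\to0}\bM(d_\delta\circ\sigma)\le(1+2\rho)\,\ep$, and $\ep$ is arbitrary.

(c) We prove that $\sup_p\eta_\delta(p)\to0$. Let $z$ be Lipschitz on $[p-r,p+r]$ with norm $\nu\le\delta$, and let $\theta\in[0,r]$. Since $\Delta$ is Lipschitz in $h$, we can replace $h$ by $h(t):=-\ell(t)z_t$, with an error $o(\nu)$. The functions $h(\cdot)/\nu$ are bounded by $\rho$ and equicontinuous, uniformly in $p$ and $z$. The function $\dot\sigma$ is bounded, because it is uniformly continuous and $\sigma(t)-t$ is bounded. The function $\widetilde B:=B/\dot\sigma$ is bounded and uniformly continuous. So, given $\ep>0$, there is $m$ depending only on $\ep$ such that $[p,p+\theta]$ can be divided into $m$ intervals $[t_i,t_{i+1}]$ on which
\[
 \big|B(t)\,\Delta(\sigma(t),h(t))-\widetilde B(t_i)\,\Delta(\sigma(t),h(t_i))\,\dot\sigma(t)\big|\le\ep\nu\,.
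\]
For constant $h$, the function $s\mapsto\int_s^{s+h}(\bar y(s')-\bar y(s))\,ds'$ is a primitive of $\Delta(\cdot,h)$, and it is bounded by $\rho h^2/2$. The substitution $s=\sigma(t)$ on each interval gives
\[
 \left|\int_p^{p+\theta}B(t)\,\Delta(\sigma(t),h(t))\,dt\right|\le\big(r\ep+m\rho^3\delta\,\sup\n{\widetilde B}\big)\,\nu\,.
\]
We let first $\delta$ and then $\ep$ tend to $0$.
\end{proof}

The proof of Theorem~\ref{5.nec} rests on the next lemma. It shows that oscillations of $\dot{\bar y}$ at a very small scale separate $\dot{\bar y}$ from its difference quotients at all larger scales. We put $\Lambda:=4\rho^2$.

\begin{lema}\label{5.lem}
Under the assumptions of Theorem~\ref{5.nec}, there are $\kappa\in(0,1]$, $r_0\in(0,r/6]$ and $T_0>0$ with the following property. Given $T\ge T_0$ and $h_*>0$, there are an interval $I$ of length $T$, as far to the right as desired, and a smooth function $\bar\tau\colon\R\to[r_0,4r_0]$, equal to $3r_0$ outside $I$, such that
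\[
 \int_I|\Gamma(t-\bar\tau(t),h(t))|^2\,dt\ge3\kappa T
\]
for every $h\colon I\to[h_*,\infty)$ whose logarithm is $\Lambda$-Lipschitz. In case {\rm(ii)}, $\bar\tau\equiv r/2$.
\end{lema}
\begin{proof}
The difference quotient $Q(s,h):=\Gamma(s,h)+\dot{\bar y}(s)$ satisfies
\begin{equation}\label{5.Q}
 |Q(s,h)-Q(s',h')|\le2\rho\big(|s-s'|/h_*+|\ln(h/h')|\big)\qquad\text{for }h,h'\ge h_*\,.
\end{equation}

(i) There is $c>0$ with $\bM(\osc_\delta)>2c$ for all $\delta>0$. We choose $r_0\le r/6$ with $2\rho\Lambda r_0\le c/4$, and put $T_0:=16\rho r/c$. Given $T$ and $h_*$, we take $\delta\le r_0$ with $2\rho\delta/h_*\le c/4$, and then $I$ with $\int_I\osc_\delta>2cT$. Thus $\osc_\delta>c$ on a subset of $I$ of measure at least $cT/(2\rho)$.

Let us call the interval $J_i:=[ir_0,(i+1)r_0]$ {\em rough} if there are $s\in J_{i-3}$ and $s'\in[s,s+\delta]$ with $|\dot{\bar y}(s)-\dot{\bar y}(s')|>c$. Each $t$ with $\osc_\delta(t)>c$ is within distance $r$ of a rough interval. Discarding the points within distance $2r$ of the ends of $I$, we see that the number of rough intervals contained in $I$ is at least
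\[
 \frac{cT/(2\rho)-4r}{3r}\ge\frac{cT}{12\rho r}\,.
\]
On each of them, $t-s$ and $t-s'$ belong to $[r_0,4r_0]$. Using a partition of unity, we define $\bar\tau$ so that $t-\bar\tau(t)=s$ on the second fifth of the interval, $t-\bar\tau(t)=s'$ on the fourth fifth, and $\bar\tau=3r_0$ near its ends. Elsewhere we put $\bar\tau=3r_0$.

For $t$ in the second fifth and $t':=t+2r_0/5$, \eqref{5.Q} gives $|Q(s,h(t))-Q(s',h(t'))|\le c/2$. Hence $|\Gamma(s,h(t))|+|\Gamma(s',h(t'))|\ge c/2$, and the sum of the squares is at least $c^2/8$. So each rough interval contributes at least $c^2r_0/40$ to the integral. The assertion holds if $3\kappa\le c^3r_0/(480\rho r)$.

(ii) We take $r_0=r/6$ and $T_0=1$. There is $c>0$ with $\bM(|\dot{\bar y}(\cdot+a)-\dot{\bar y}|)>c$ for arbitrarily small values of $a>0$. For such a value, we choose $I$ with
\[
 \int_I|\dot{\bar y}(t-r/2+a)-\dot{\bar y}(t-r/2)|\,dt>cT\,.
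\]
By \eqref{5.Q}, $t\mapsto Q(t-r/2,h(t))$ is Lipschitz with constant $K:=2\rho(1/h_*+\Lambda)$. Writing $\dot{\bar y}=Q-\Gamma$ at $t-r/2$ and at $t-r/2+a$ whenever $t+a\in I$, we obtain
\[
 cT\le2\int_I|\Gamma(t-r/2,h(t))|\,dt+KaT+2\rho a\,.
\]
If $a$ is small enough in terms of $h_*$, the last integral is at least $cT/4$. By the Cauchy--Schwarz inequality, the assertion holds if $3\kappa\le c^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{5.nec}]
For each large integer $k$ we apply Lemma~\ref{5.lem} with $T=k$ and $h_*=e^{-k}/k$. We choose the intervals $I_k=[s_k,s_k+k]$ with $s_{k+1}>s_k+k+r$. The corresponding delays combine into one smooth function $\bar\tau$, and we put $\sigma(t):=t-\bar\tau(t)$. Let $\chi_k\colon I_k\to[0,1]$ be continuous, vanish at the ends of $I_k$, and equal $1$ outside a set of measure $1/\Lambda$. Let $h_k>0$ solve
\begin{equation}\label{5.h}
 \dot h=\big(\chi_k(t)\,|\Gamma(\sigma(t),h)|^2-\kappa\big)\,h\quad\text{on }I_k\,,\qquad h=1/k\quad\text{on }[s_k-r,s_k]\,.
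\end{equation}
Then $\ln h_k$ is $\Lambda$-Lipschitz and $h_k\ge e^{-k}/k$. So the lemma gives
\begin{equation}\label{5.crece}
 h_k(s_k+k)\ge e^{2\kappa k-1}/k\longrightarrow\infty\,.
\end{equation}

We fix a unit vector $\be\in\R^n$, a constant $\gamma>2\rho(e^{\Lambda r}+1)/\kappa$, and a smooth compactly supported function $\psi$ with $|\psi|\le r_0$ and $\psi(h)=h$ for $|h|\le r_0/2$. On $I_k$ we put
\[
 b(t):=\chi_k(t)\,\Gamma(\sigma(t),h_k(t))\,,\qquad
 a(t):=\kappa+\frac{\langle b(t),\be\rangle}\gamma\;\frac{h_k\big(\sigma(t)+\psi(h_k(t))\big)}{h_k(t)}\,,
\]
and elsewhere $b:=0$ and $a:=\kappa$. Thus $|b|\le2\rho$ and $|a-\kappa|\le2\rho\,e^{\Lambda r}/\gamma$. We define
\begin{align*}
 \tau(t,x)&:=\bar\tau(t)-\psi\big(\gamma\,\langle\be,x(0)-\bar y(t)\rangle\big)\in[0,r]\,,\\
 f(t,y_1,y_2)&:=\dot{\bar y}(t)-a(t)\,(y_1-\bar y(t))\\
 &\qquad+\Big\langle b(t),\;\frac{y_2-\bar y(\sigma(t))}\gamma-\langle\be,y_1-\bar y(t)\rangle\,\dot{\bar y}(\sigma(t))\Big\rangle\,\be\,.
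\end{align*}
These maps have the stated regularity, and $\bar y$ is a solution with delayed argument $\sigma$. In the variational equation the two terms containing $\dot{\bar y}(\sigma(t))$ cancel, and it reads
\[
 \dot w(t)=-a(t)\,w(t)+\gamma^{-1}\langle b(t),w(\sigma(t))\rangle\,\be\,.
\]
By Halanay's inequality and the choice of $\gamma$, we have $\lambda(L)<0$.

Now let $y:=\bar y+\gamma^{-1}h_k\,\be$. If $t\in I_k$ and $h_k(t)\le r_0/2$, then $t-\tau(t,y_t)=\sigma(t)+h_k(t)$. The right-hand side of \eqref{5.eq} is then
\[
 \dot{\bar y}+\gamma^{-1}\Big(-a\,h_k+\langle b,\Delta(\sigma,h_k)\rangle+\gamma^{-1}\langle b,\be\rangle\,h_k(\sigma+h_k)\Big)\,\be\,,
\]
which equals $\dot{\bar y}+\gamma^{-1}\dot h_k\,\be$ by \eqref{5.h}. So $y$ solves \eqref{5.eq} from time $s_k$ until $h_k$ reaches $r_0/2$. By \eqref{5.crece}, this happens for all large $k$. Thus the constant perturbation $(\gamma k)^{-1}\be$ of $\bar y_{s_k}$ grows to the fixed size $r_0/(2\gamma)$, and $\bar y$ is not uniformly stable.
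\end{proof}

\begin{nota}
Conditions (b) and (c) can often be checked from the equation. Let $\bar y$ be a bounded Lipschitz solution, and let $\tau$ be independent of $t$ and of class $C^1$ on $C$. Since $\{\bar y_t\,|\,t\ge0\}$ is relatively compact in $C$, the map $\tau$ is uniformly differentiable along it, and $\sigma$ and $\ell$ are uniformly continuous.

Suppose first that $f$ is a finite sum $\sum_ic_i(t)f_i(y_1,y_2)$, with $f_i$ of class $C^1$ and $c_i$ bounded and measurable. The equation shows that U$_1$ holds if $\bM(|c_i(\cdot+a)-c_i|)\to0$ for each $i$. This covers periodic and Stepanov almost periodic coefficients, and step functions whose jumps are uniformly separated.

Suppose now that $f=f_0(y_1,y_2)+g(t)$, with $f_0$ of class $C^1$ and {\em any} bounded measurable $g$. Let $\tau$ be the threshold delay defined by $\int_{-\tau(x)}^0\alpha(x(s))\,ds=1$, where $\alpha>1/r$ is $C^1$. Then $\dot\sigma(t)=\alpha(\bar y(t))/\alpha(\bar y(\sigma(t)))$, so that (c) holds.
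\end{nota}

The last result shows that the uniform continuity of $\dot\sigma$ cannot be omitted from (c), and that even stability for a fixed initial time may be lost. In \eqref{1.ejemplo} we take $r=2$ and $\tau(x)=1-\psi(x(0))$, where $\psi$ is smooth, $|\psi|\le1$, and $\psi(h)=h$ for $|h|\le1/2$. Only values $|y|\le1/2$ play a role.

\begin{prop}\label{5.ejemplo}
Let $\kappa:=(8\pi)^{-1}\int_0^{2\pi}\sin\theta\,\sin(\frac12\sin\theta)\,d\theta\in(0,1/4)$. There is a bounded continuous function $g$ such that \eqref{1.ejemplo} has a bounded $C^1$ solution $\bar y$, with $1/2\le\dot\sigma\le3/2$, for which:
\begin{itemize}
\item[\rm(i)] $\lambda(L)<0$;
\item[\rm(ii)] for every $\ep>0$, the solution with $y_0=\bar y_0+\ep$ satisfies $|y(t)-\bar y(t)|>1/4$ for some $t\ge0$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\nu_k:=2\pi\,5^{k^2}$. We put $\bar y(t):=\sin(\nu_kt)/(2\nu_k)$ on $[k^2,(k+1)^2]$ for $k\ge0$, and use the formula for $k=0$ also on $[-2,0]$. This function is $C^1$, with $|\bar y|<1/4$ and $|\dot{\bar y}|\le1/2$. We define $g$ so that $\bar y$ solves \eqref{1.ejemplo}. Then $g$ is bounded and continuous, and $\sigma(t)=t-1+\bar y(t)$.

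(i) The variational equation is
\begin{equation}\label{5.var}
 \dot w(t)=w(\sigma(t))+\big(\xi(t)-1+\kappa\big)\,w(t)\,,\qquad\xi(t):=\dot{\bar y}(\sigma(t))\,.
\end{equation}
For $t\in[k^2+2,(k+1)^2]$ we have $\xi(t)=\frac12\cos(\nu_kt+\frac12\sin\nu_kt)$. This expression has period $2\pi/\nu_k$. Its mean value is $-2\kappa$, since $\cos\theta\,\cos(\frac12\sin\theta)$ has mean zero. We compare \eqref{5.var} with
\begin{equation}\label{5.media}
 \dot w(t)=w(t-1)-(1+\kappa)\,w(t)\,,
\end{equation}
whose exponent is negative by Halanay's inequality. The difference of the right-hand sides, evaluated on a Lipschitz function $z$, is
\[
 z(t-1+\bar y(t))-z(t-1)+(\xi(t)+2\kappa)\,z(t)\,.
\]
An integration by parts shows that the corresponding function $\eta_\delta(p)$ is $O(1/\nu_k)$ if $[p,p+2]\subseteq[k^2+2,(k+1)^2]$. The other points $p$ are within distance $2$ of a square, and an interval of length $T$ contains at most $1+\sqrt T$ squares. Hence \eqref{5.var} is tangent in the mean to \eqref{5.media}. By Theorem~\ref{3.teo}, it has an admissible rate, which proves (i).

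(ii) Put $z:=y-\bar y$, and assume that $|z|\le1/4$ throughout. Then $y$ is defined for all $t\ge0$, and
\[
 \dot z(t)=z(\sigma(t)+z(t))-(1-\kappa)\,z(t)+\big[\bar y(\sigma(t)+z(t))-\bar y(\sigma(t))\big]\,.
\]
The bracket is bounded by $|z(t)|/2$. So $z$ remains positive, and $z(t)\ge\ep\,e^{-3t/2}$. For $t\in[k^2,(k+1)^2]$ and $k\ge2$, the bracket is also bounded by $1/\nu_{k-1}$. Since $5>e^{3/2}$, this is at most $\kappa z(t)/2$ for all $t$ beyond some $t_1$. Therefore
\[
 \dot z(t)\ge\min_{[t-2,t]}z-(1-\kappa/2)\,z(t)\qquad\text{for }t\ge t_1\,.
\]
Take $\alpha>0$ with $\alpha<e^{-2\alpha}-1+\kappa/2$, and $c>0$ with $z(t)>c\,e^{\alpha t}$ on $[t_1-2,t_1]$. At a first time $t>t_1$ with $z(t)=c\,e^{\alpha t}$ we would have $\dot z(t)>\alpha z(t)$, which is impossible. So $z$ is unbounded, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{cohu} K.L. Cooke, W. Huang, On the problem of linearization for state-dependent delay differential equations, {\em Proc. Amer. Math. Soc.} {\bf 124} (1996), 1417--1426.
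\bibitem{copp} W.A. Coppel, {\em Dichotomies in Stability Theory}, Lecture Notes in Math. {\bf 629}, Springer, 1978.
\bibitem{dakr} Ju.L. Dalecki\u{\i}, M.G. Kre\u{\i}n, {\em Stability of Solutions of Differential Equations in Banach Space}, Transl. Math. Monogr. {\bf 43}, Amer. Math. Soc., 1974.
\bibitem{emno} C. Elia, I. Maroto, C. N\'u\~nez, R. Obaya, Existence of global attractor for a nonautonomous state-dependent delay differential equation of neuronal type, arXiv:1905.10097 (2019).
\bibitem{gatz} T. Gallay, B. Texier, K. Zumbrun, On nonlinear stabilization of linearly unstable maps, {\em J. Nonlinear Sci.} {\bf 27} (2017), 1641--1666.
\bibitem{gyha} I. Gy\H{o}ri, F. Hartung, Exponential stability of a state-dependent delay system, {\em Discrete Contin. Dyn. Syst.} {\bf 18} (2007), 773--791.
\bibitem{hala} A. Halanay, {\em Differential Equations: Stability, Oscillations, Time Lags}, Academic Press, 1966.
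\bibitem{havl2} J.K. Hale, S.M. Verduyn Lunel, Averaging in infinite dimensions, {\em J. Integral Equations Appl.} {\bf 2} (1990), 463--494.
\bibitem{havl} J.K. Hale, S.M. Verduyn Lunel, {\em Introduction to Functional Differential Equations}, Springer, 1993.
\bibitem{hart} F. Hartung, Linearized stability in periodic functional differential equations with state-dependent delays, {\em J. Comput. Appl. Math.} {\bf 174} (2005), 201--211.
\bibitem{hkww} F. Hartung, T. Krisztin, H.-O. Walther, J. Wu, Functional differential equations with state-dependent delays: theory and applications, in {\em Handbook of Differential Equations: Ordinary Differential Equations}, vol.~3, Elsevier, 2006, 435--545.
\bibitem{lbvv} B. Lehman, J. Bentsman, S. Verduyn Lunel, E.I. Verriest, Vibrational control of nonlinear time lag systems with bounded delay: averaging theory, stabilizability, and transient behavior, {\em IEEE Trans. Automat. Control} {\bf 39} (1994), 898--912.
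\bibitem{mpnu} J. Mallet-Paret, R.D. Nussbaum, Stability of periodic solutions of state-dependent delay-differential equations, {\em J. Differential Equations} {\bf 250} (2011), 4085--4103.
\bibitem{mno} I. Maroto, C. N\'u\~nez, R. Obaya, Exponential stability for nonautonomous functional differential equations with state-dependent delay, {\em Discrete Contin. Dyn. Syst. Ser. B} {\bf 22} (2017), 3167--3197. Statements are numbered as in arXiv:1705.00898.
\bibitem{morr} I.D. Morris, Mather sets for sequences of matrices and applications to the study of joint spectral radii, {\em Proc. London Math. Soc.} {\bf 107} (2013), 121--150.
\bibitem{rezo} A. Rezounenko, On the non-uniqueness of continuous solutions to differential equations with a discrete state-dependent delay, arXiv:2604.10265 (2026).
\bibitem{schr} S.J. Schreiber, On growth rates of subadditive functions for semiflows, {\em J. Differential Equations} {\bf 148} (1998), 334--350.
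\bibitem{stum} E. Stumpf, On differential equations with state-dependent delay: the principles of linearized stability and instability revisited, {\em Electron. J. Qual. Theory Differ. Equ.} (2016), No.~81, 1--17.
\bibitem{stst} R. Sturman, J. Stark, Semi-uniform ergodic theorems and applications to forced systems, {\em Nonlinearity} {\bf 13} (2000), 113--143.
\end{thebibliography}
\end{document}
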